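\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\la}{\lambda}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1|}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\allowdisplaybreaks

\title{\bf Partition function of the elliptic SOS model\\ with a non-diagonal reflecting end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the domain wall partition function of the elliptic SOS model on any $2n\times m$ lattice with a non-diagonal reflecting end, along which the heights fluctuate. It is an explicit sum of determinants, and for a diagonal end it collapses to the determinant of Filali and Kitanine. We then show that no such collapse occurs in general, unless the permanent is easy to compute. In the six-vertex limit, for $n=m$ and away from roots of unity, a triangular end gives a single determinant and every other integrable end gives a function as hard as the permanent.
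\end{abstract}

\section{Introduction}

Partition functions with domain wall boundary conditions enter the scalar products of Bethe vectors \cite{Kor} and their overlaps with boundary states \cite{Poz}. They are useful because they are often determinants. This was shown by Izergin \cite{Ize} for the six-vertex model, and by Tsuchiya \cite{Tsu} for the same model with a diagonal reflecting end.

For the SOS model without reflection Rosengren \cite{Ros} obtained a sum of determinants. Filali and Kitanine \cite{FK} found that a diagonal reflecting end restores a single determinant in the trigonometric case. Filali \cite{Fil} extended this to elliptic weights, and Lamers \cite{Lam} gave a multiple integral for the same function.

Several later determinants involve a non-diagonal reflection matrix. Triangular six-vertex matrices were treated by Foda and Zarembo \cite{FZ} and by Hietala \cite{Hie}. General six-vertex and eight-vertex matrices appear in the work of Yang et al.\ \cite{Yang}, and the general rational matrix on a rectangular lattice in the recent paper of Belliard and Pimenta \cite{BP}; see also the scalar products of Niccoli and Terras \cite{NT}. In these partition functions the upper and lower boundary states are adapted to the reflection matrix. In \cite{BP}, for instance, they are built from its eigenvectors. Without this hypothesis there are sum formulas for rational chains \cite{GP,Gom}, and the existence of a determinant is recorded as an open question in \cite{Gom}.

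Here we keep the ordinary domain wall conditions and drop the hypothesis that the reflecting end is diagonal. Theorem \ref{main} gives the elliptic partition function for a four-parameter family of non-diagonal ends and for every lattice size, as a sum of at most $3^m$ determinants with factorized coefficients. The results of \cite{FK,Fil} are a case in which one term survives. One would like to have a single determinant for every end, and Theorem \ref{hard} shows that this is impossible under the standard conjectures of complexity theory. For determinants of the particular shape found in \cite{Tsu,FK,Fil} no conjecture is needed.

Section 2 introduces the model and its boundary weights. Section 3 computes the partition function. Section 4 is devoted to the obstruction to a single determinant.

\section{SOS model and non-diagonal reflecting end}

We use the odd theta function
\[
[x]=\tfrac12\,e^{x}\prod_{i\ge0}(1-p^ie^{-2x})(1-p^{i+1}e^{2x}),\qquad |p|<1,
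\]
which equals $\sinh x$ at $p=0$, and the notation
\[
\bar\la=-\la-\eta,\qquad f(x,y)=\frac{[x-y+\eta]}{[x-y]},\qquad Q(x,y)=[x-y][x+y+\eta].
\]
A set in an argument of $f$ stands for the product over its elements. In Sections 2 and 3 the parameters are generic, and the identities extend by continuity.

A theta function of order $N$ and norm $t$ is a linear combination $F$ of products $\prod_{k=1}^N[\la-t_k]$ with $\sum t_k=t$. It is determined by $N$ values:
\begin{equation}\label{interp}
F(\la)=\sum_{j=1}^NF(z_j)\,\frac{[\alpha-\la+z_j]}{[\alpha]}\prod_{k\ne j}\frac{[\la-z_k]}{[z_j-z_k]},\qquad \alpha=t-\sum_kz_k .
\end{equation}

\subsection{Bulk weights and monodromy matrices}

Our bulk conventions are those of \cite{FK,Fil}. The non-zero entries of the dynamical $R$ matrix are
\[
R^{\pm\pm}_{\pm\pm}=[\la+\eta],\qquad
R^{\pm\mp}_{\pm\mp}=\frac{[\la][\theta\mp\eta]}{[\theta]},\qquad
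R^{\pm\mp}_{\mp\pm}=\frac{[\eta][\theta\mp\la]}{[\theta]} .
\]
For $m$ columns with parameters $\xi_1,\dots,\xi_m$, the last one being next to the wall, put
\begin{align*}
T(\la;\theta)&=R_{01}\big(\la-\xi_1;\theta-\eta\textstyle\sum_{i>1}\sigma^z_i\big)\cdots R_{0m}(\la-\xi_m;\theta),\\
\widehat T(\la;\theta)&=R_{m0}(\la+\xi_m;\theta)\cdots R_{10}\big(\la+\xi_1;\theta-\eta\textstyle\sum_{i>1}\sigma^z_i\big),
\end{align*}
and write $A=T^+_+$, $B=T^+_-$, $S^z=\sum_i\sigma_i^z$. We need the Yang--Baxter relation
\begin{multline}\label{RTT}
R_{12}(\la_1-\la_2;\theta-\eta S^z)\,T_1(\la_1;\theta)\,T_2(\la_2;\theta-\eta\sigma_1^z)\\
=T_2(\la_2;\theta)\,T_1(\la_1;\theta-\eta\sigma_2^z)\,R_{12}(\la_1-\la_2;\theta)
\end{multline}
and the crossing relation \cite{FK,Fil}
\begin{equation}\label{cross}
\widehat T^{\,\epsilon}_-(\la;\theta)=(-1)^{m+1}\epsilon\;T^+_{-\epsilon}(\bar\la;\theta-\epsilon\eta)\,\frac{[\theta-\eta S^z]}{[\theta]},\qquad\epsilon=\pm .
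\end{equation}

\subsection{Boundary weights}

Suppose that a line reaches the wall with spin $\epsilon$ and leaves it with spin $\epsilon'$. The height on the wall then changes from $\theta$ to $\theta+(\epsilon'-\epsilon)\eta$, and we denote the weight of the turn by $\K^{\epsilon'}_\epsilon(\la;\theta)$. Non-diagonal weights of this kind go back to \cite{FHS,BeP,AY}. Following Sklyanin \cite{Skl} and Behrend and Pearce \cite{BeP}, we obtain them by dressing a diagonal solution.

Fix four parameters $\omega,\zeta,a_1,a_2$ and put
\[
\kappa(x)=[\zeta-x][\omega+\zeta+x],\qquad \chi(x)=[x-a_1][x-a_2].
\]
Let $W$ have a basis $\ket y$, where $y$ runs over a coset of $\eta\mathbb Z$. To a height $\alpha$ and a label $y$ we always attach the height
\begin{equation}\label{beta}
\beta=\alpha+2y-a_1-a_2+\eta .
\end{equation}
Define $\cL=\cL(\la;\alpha)$ on $W$ by
\begin{equation}\label{Lop}
\begin{aligned}
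\bra y\cL^+_+&=[\la-y]\bra y,&
\bra y\cL^-_+&=-\frac{[\beta+\la-y]\,\chi(y+\eta)}{[\beta][\beta+\eta]}\bra{y+\eta},\\
\bra y\cL^+_-&=[\alpha-\la+y]\bra{y-\eta},\quad&
\bra y\cL^-_-&=\frac{[\la-y+\beta-\alpha]\,\chi(\alpha+y+\eta)}{[\beta][\beta+\eta]}\bra y .
\end{aligned}
\end{equation}
This operator satisfies (\ref{RTT}), with $\alpha$ and $\beta$ in place of $\theta$ and $\theta-\eta S^z$. Indeed, it is the evaluation module of Felder and Varchenko \cite[Theorems 3 and 12]{FV}. To pass to our conventions one replaces their step $2\eta$ by $-\eta$ and their dynamical parameter by $-\alpha$, rescales the basis, and multiplies $\cL^{\epsilon'}_\epsilon$ by $g_{\epsilon'}(\beta)/g_\epsilon(\alpha)$, where $g_+=1$ and $g_-(\alpha)=1/([\alpha][\alpha+\eta])$.

We shall use two identities between theta functions of order two in $x$:
\begin{gather}
[x-y-\eta][x-y+\beta-\alpha]\chi(\alpha+y+\eta)+[\alpha-x+y+\eta][\beta+x-y]\chi(y+\eta)=[\alpha][\beta+\eta]\chi(x),\label{id1}\\
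\kappa(\la)[\omega+x-\la][\la+x]+\kappa(-\la)[\omega+x+\la][\la-x]=[2\la][\omega]\kappa(x).\label{id2}
\end{gather}
The first is checked at $x=a_1$ and $x=y+\eta$, the second at $x=\pm\la$.

We label the wall heights by $\theta=\omega+2y-a_1-a_2+\eta$ and define
\begin{multline}\label{Kdef}
\K^{\epsilon'}_\epsilon(\la;\theta)=\frac{\epsilon[\theta]}{[\omega]}\,
\bra{y+\tfrac{\epsilon'-\epsilon}2\eta}\Big(\kappa(\la)\,\cL^{\epsilon'}_-(\la;\omega)\,\cL^{-\epsilon}_+(\bar\la;\omega+\eta)\\
-\kappa(-\la)\,\cL^{\epsilon'}_+(\la;\omega)\,\cL^{-\epsilon}_-(\bar\la;\omega-\eta)\Big)\ket y .
\end{multline}
By (\ref{id1}) these are the matrix elements of
\[
-\chi(-\la)\,\cL(\la;\omega)\operatorname{diag}\big(\kappa(-\la),\kappa(\la)\big)\,\cL(-\la;\omega)^{-1}.
\]
The middle factor is proportional to the reflection matrix of \cite{FK,Fil} at height $\omega$. Like any double row monodromy matrix built from it, $\K$ therefore solves the dynamical reflection equation. Explicitly, with $\tilde y=y-a_1-a_2$,
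\begin{equation}\label{Kexp}
\begin{aligned}
\K^+_-&=[2\la][\theta]\,\kappa(y+\eta),\qquad\quad
\K^-_+=-\frac{[2\la]\,\chi(y)\,\chi(y+\omega)\,\kappa(\tilde y)}{[\theta-2\eta][\theta-\eta]^2},\\
\K^+_+&=\frac{\kappa(-\la)[y-\la][\tilde y-\la]\chi(y+\omega)-\kappa(\la)[\omega+y-\la][\omega+\tilde y-\la]\chi(y)}{[\omega][\theta-\eta]},\\
\K^-_-&=\frac{\kappa(\la)[y-\bar\la][\tilde y-\bar\la]\chi(y+\eta+\omega)-\kappa(-\la)[\omega+y-\bar\la][\omega+\tilde y-\bar\la]\chi(y+\eta)}{[\omega][\theta+\eta]} .
\end{aligned}
\end{equation}
We do not prove that this family exhausts the elliptic solutions. The general six-vertex solution is a limit of it, as we show in Section 4.

\section{Partition function}

A double row which takes the wall from height $\theta$ to height $\theta'$ is the operator
\[
\mathcal B(\la;\theta',\theta)=\sum_{(\epsilon'-\epsilon)\eta=\theta'-\theta}T^+_{\epsilon'}(\la;\theta')\,\K^{\epsilon'}_\epsilon(\la;\theta)\,\widehat T^{\,\epsilon}_-(\la;\theta).
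\]
Let $\ket0$ have all spins up and $\bra{\bar0}$ all spins down. The domain wall partition function with $n$ double rows and $m$ columns is
\begin{equation}\label{Z}
Z_{n,m}=\sum_{\theta_1,\dots,\theta_{n-1}}\bra{\bar0}\mathcal B(\la_n;\theta',\theta_{n-1})\cdots\mathcal B(\la_1;\theta_1,\theta)\ket0,\qquad\theta'=\theta+2(n-m)\eta,
\end{equation}
where the value of $\theta'$ is imposed by the ice rule. A double row can reverse zero, one or two spins. We compute (\ref{Z}) by treating $W$ as an additional column and finding a basis in which each double row makes exactly one step.

We start from the factorizing basis of \cite{MS,ABF}, which was also used in \cite{Fil}. For $I\subset\{1,\dots,m\}$ put $e_I(\la)=\prod_{j\in I}[\la-\xi_j]\prod_{j\notin I}[\la-\xi_j+\eta]$, and let $[\theta]_k=\prod_{s=0}^{k-1}[\theta+s\eta]$.

\begin{lemma}\label{Fbasis}
There is a basis of covectors $\bra{I;\theta}$ such that $\langle I;\theta\ket0=\delta_{I,\emptyset}$, $\bra{\{1,\dots,m\};\theta}=[\theta]_m\bra{\bar0}$, and
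\begin{align*}
\bra{I;\theta}A(\la;\theta)&=e_I(\la)\bra{I;\theta-\eta},\\
\bra{I;\theta}B(\la;\theta)&=[\eta]\,e_I(\la)\sum_{i\in I}\frac{[\theta-\la+\xi_i]}{[\la-\xi_i]}f(\xi_i,\xi_{I\setminus i})\,\bra{I\setminus i;\theta+\eta}.
\end{align*}
\end{lemma}

\begin{proof}
We recall the argument in order to fix the normalization. Move the columns of $I$ next to the wall by $R$ matrices normalized to $R^{++}_{++}=1$. Let $\bra{I;\theta}$ be $[\theta]_{|I|}$ times the covector with spins down on these columns and up on the others. The order inside the two groups is immaterial. The ice rule freezes the row $A$, which gives the first formula. In the row $B$ it freezes the columns outside $I$ and leaves a theta function of order $|I|$ and norm $\theta+\sum_I\xi_j$. At $\la=\xi_i$, with $i$ the column of $I$ farthest from the wall, the whole row freezes. Now apply (\ref{interp}).
\end{proof}

On the tensor product of the columns with $W$ we use the covectors $\bra{I,y;\alpha}=\bra{I;\beta}\otimes\bra y$. The monodromy matrix $T(\la;\beta)\cL(\la;\alpha)$ satisfies (\ref{RTT}), and its first row is
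\[
\bA=A\cL^+_++B\cL^-_+,\qquad \bB=A\cL^+_-+B\cL^-_- .
\]
For a set $P$ of $k$ columns define
\begin{align}
U_P(y,\beta)&=\prod_{s=1}^k\frac{\chi(y+s\eta)}{[\beta+(k+s-1)\eta]}\prod_{j\in P}\frac{[\beta+(k-1)\eta+\xi_j-y]}{[\xi_j-y-\eta]},\label{U}\\
V_P(y,\beta)&=\prod_{s=1}^k\frac{\chi(y+s\eta)}{[\beta+s\eta]}\prod_{j\in P}\frac{[\beta+\xi_j-y]}{[y+k\eta-\xi_j]},\label{V}
\end{align}
and make the triangular change of basis
\begin{equation}\label{newbasis}
\bbra{I,y;\alpha}=\sum_{P\subset I}f(\xi_P,\xi_{I\setminus P})\,U_P(y,\beta)\,\bra{I\setminus P,y+|P|\eta;\alpha}.
\end{equation}

\begin{lemma}\label{joint}
The covectors (\ref{newbasis}) have the following properties.
\begin{enumerate}
\item[i)] They diagonalize $\bA$: \ $\bbra{I,y;\alpha}\bA(\la;\alpha)=[\la-y]\,e_I(\la)\bbra{I,y;\alpha-\eta}$.
\item[ii)] The inverse of (\ref{newbasis}) is
\[
\bra{I,y;\alpha}=\sum_{P\subset I}f(\xi_P,\xi_{I\setminus P})\,V_P(y,\beta)\,\bbra{I\setminus P,y+|P|\eta;\alpha}.
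\]
\item[iii)] The operator $\bB$ acts by
\begin{multline*}
\bbra{I,y;\alpha}\bB(\la;\alpha)=[\alpha-\la+y]\,e_I(\la)\bbra{I,y-\eta;\alpha+\eta}\\
+[\eta][\la-y]\,e_I(\la)\sum_{i\in I}\frac{[\alpha-\la+\xi_i]}{[\la-\xi_i]}\,\frac{f(\xi_i,\xi_{I\setminus i})\chi(\xi_i)}{[\xi_i-y][\xi_i-y-\eta]}\bbra{I\setminus i,y;\alpha+\eta}.
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
i) Compare the coefficients of $\bra{I\setminus P,y+k\eta;\alpha-\eta}$, where $k=|P|\ge1$. After common factors are removed, the claim is
\begin{multline*}
[\la-y-k\eta]\prod_{j\in P}[\la-\xi_j+\eta]\,U_P(y,\beta)-[\la-y]\prod_{j\in P}[\la-\xi_j]\,U_P(y,\beta-\eta)\\
=\frac{[\eta][\beta+(k-1)\eta+\la-y]\,\chi(y+k\eta)}{[\beta+(2k-2)\eta][\beta+(2k-1)\eta]}
\sum_{i\in P}[\beta+(2k-2)\eta-\la+\xi_i]\\
\times f(\xi_{P\setminus i},\xi_i)\prod_{j\in P\setminus i}[\la-\xi_j+\eta]\;U_{P\setminus i}(y,\beta).
\end{multline*}
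Both sides have order $k+1$ and norm $y+\sum_P\xi_j$. At $\la=\xi_i-\eta$ one term survives on each side, and the equality reads
\[
U_P(y,\beta-\eta)=\frac{\chi(y+k\eta)[\beta+(k-2)\eta+\xi_i-y]}{[\beta+(2k-2)\eta][\xi_i-y-\eta]}\,U_{P\setminus i}(y,\beta),
\]
which follows from (\ref{U}). At $\la=y-\beta-(k-1)\eta$ both sides vanish, again by (\ref{U}). This proves i).

No two eigenvalues in i) are proportional. This has the following consequence.
\begin{itemize}
\item[$(*)$] If two covectors satisfy $D\,\bA(\la;\alpha)=[\la-y]\,e_I(\la)D'$ for all $\la$, then $D$ is a multiple of $\bbra{I,y;\alpha}$.
\end{itemize}

ii) We have the companion identity
\begin{multline*}
[\la-y]\prod_{j\in P}[\la-\xi_j]\,V_P(y,\beta-\eta)-[\la-y-k\eta]\prod_{j\in P}[\la-\xi_j+\eta]\,V_P(y,\beta)\\
=\frac{[\eta][\beta+\la-y]\chi(y+\eta)}{[\beta][\beta+\eta]}\sum_{i\in P}[\beta-\la+\xi_i]f(\xi_i,\xi_{P\setminus i})\prod_{j\in P\setminus i}[\la-\xi_j]\;V_{P\setminus i}(y+\eta,\beta+\eta),
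\end{multline*}
which is checked in the same way at $\la=\xi_i$ and $\la=y-\beta$. Let $D(\alpha)$ be the difference of the two sides of ii). By induction on $|I|$, the identity says that $D(\alpha)\bA(\la;\alpha)=[\la-y]e_I(\la)D(\alpha-\eta)$. Since $D(\alpha)$ involves only proper subsets of $I$, it vanishes by $(*)$.

iii) One entry of (\ref{RTT}) is
\begin{multline*}
[\alpha][\la-z+\eta]\,\bA(\la;\alpha)\bB(z;\alpha-\eta)\\
=[\la-z][\alpha-\eta]\,\bB(z;\alpha)\bA(\la;\alpha+\eta)+[\eta][\alpha+\la-z]\,\bA(z;\alpha)\bB(\la;\alpha-\eta).
\end{multline*}
Take $z=y$ or $z=\xi_i$ with $i\in I$, so that the last term annihilates $\bbra{I,y;\alpha}$. By $(*)$, the covector $\bbra{I,y;\alpha}\bB(z;\alpha)$ is then a multiple of $\bbra{I,y-\eta;\alpha+\eta}$ or of $\bbra{I\setminus i,y;\alpha+\eta}$, respectively. The multiple is the coefficient of the corresponding covector of the old basis.

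For $z=y$ this coefficient is $[\alpha]e_I(y)$. For $z=\xi_i$ it comes from the terms $P=\emptyset$ and $P=\{i\}$ of (\ref{newbasis}), and equals
\[
\frac{e_{I\setminus i}(\xi_i)f(\xi_i,\xi_{I\setminus i})}{[\beta+\eta]}\left([\xi_i-y+\beta-\alpha]\chi(\alpha+y+\eta)+\frac{[\alpha-\xi_i+y+\eta][\beta+\xi_i-y]\chi(y+\eta)}{[\xi_i-y-\eta]}\right).
\]
By (\ref{id1}) the bracket is $[\alpha][\beta+\eta]\chi(\xi_i)/[\xi_i-y-\eta]$. Hence iii) holds at these $|I|+1$ points. After division by $\prod_{j\notin I}[\la-\xi_j+\eta]$ both sides have order $|I|+1$ and norm $\alpha+y+\sum_I\xi_j$, so they are equal.
\end{proof}

We return to the double row. Put
\[
\bC(\la)=\frac{(-1)^{m+1}}{[2\la][\omega]}\Big(\kappa(\la)\,\bB(\la;\omega)\bA(\bar\la;\omega+\eta)-\kappa(-\la)\,\bA(\la;\omega)\bB(\bar\la;\omega-\eta)\Big).
\]
If $y,y'$ are the labels of any two wall heights $\theta,\theta'$, then (\ref{cross}) and (\ref{Kdef}) give
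\begin{equation}\label{BC}
\mathcal B(\la;\theta',\theta)=[2\la]\,\bra{y'}\bC(\la)\ket y\,[\theta-\eta S^z].
\end{equation}
Write $(I,y|=\prod_{j\in I}[\xi_j-y-\eta]\,\bbra{I,y;\omega}$ and $E_I(\la)=\prod_{j\in I}Q(\la,\xi_j)\prod_{j\notin I}Q(\la,\xi_j-\eta)$. We apply Lemma \ref{joint} and combine the two terms of $\bC$ by (\ref{id2}), with $x=y$ or $x=\xi_i$. The result is the one-step rule
\begin{multline}\label{step}
(I,y|\,\bC(\la)=\kappa(y)f(y,\xi_I)E_I(\la)\,(I,y-\eta|\\
+\sum_{i\in I}\frac{[\eta]\kappa(\xi_i)\chi(\xi_i)}{[\xi_i-y]}f(\xi_i,\xi_{I\setminus i})\,\frac{Q(\la,y)E_I(\la)}{Q(\la,\xi_i)}\,(I\setminus i,y| .
\end{multline}
Its iterates are expressed through $G(x)=\prod_{i=1}^nQ(\la_i,x)$ and the determinant of \cite{Tsu,FK,Fil},
\[
\Phi(\la|w_1,\dots,w_n)=\frac{\prod_{i,j=1}^nQ(\la_i,w_j)Q(\la_i,w_j-\eta)}{\prod_{i<j}Q(\la_i,\la_j)[w_j-w_i][w_j+w_i]}\;\det_{1\le i,j\le n}\frac1{Q(\la_i,w_j)Q(\la_i,w_j-\eta)} .
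\]

\begin{lemma}\label{iter}
Let $\{1,\dots,m\}=I\sqcup L\sqcup J$ and $r=n-|L|\ge0$. The coefficient of $(I,z|$ in $(I\cup L,z+r\eta|\,\bC(\la_n)\cdots\bC(\la_1)$ is $f(\xi_L,\xi_I)\prod_{s=1}^rf(z+s\eta,\xi_I)\cdot D_{I,L,J}(z)$, where
\begin{multline}\label{D}
D_{I,L,J}(z)=\prod_{j\in I}G(\xi_j)\prod_{j\in J}G(\xi_j-\eta)\prod_{l\in L}\frac{[\eta]\kappa(\xi_l)\chi(\xi_l)}{[\xi_l-z]}\prod_{s=1}^r\frac{[\eta]\,\kappa(z+s\eta)}{[s\eta]\,G(z+s\eta)}\\
\times G(z+r\eta)\;\Phi(\la|\xi_L,z+\eta,\dots,z+r\eta).
\end{multline}
\end{lemma}

\begin{proof}
By the addition formula, $Q(\la,w)=c(\la)c(w)(X(\la)-X(w))$ for suitable functions $c$ and $X$. Thus $\Phi/c(\la_n)^{n-1}$ is a polynomial of degree less than $n$ in $X(\la_n)$. At $\la_n=w_j$ the determinant reduces to a minor, and Lagrange interpolation gives
\begin{equation}\label{rec}
\Phi(\la|w)=\sum_{j=1}^n\,\prod_{k\ne j}Q(\la_n,w_k)f(w_j,w_k)\prod_{i<n}Q(\la_i,w_j-\eta)\;\Phi(\la_1,\dots,\la_{n-1}|w\setminus w_j).
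\end{equation}
Take $w=(\xi_L,z+\eta,\dots,z+r\eta)$. The terms with $w_j=z+s\eta$ and $s<r$ vanish, because $f(x,x+\eta)=0$. In the remaining terms we use
\[
\prod_{s=1}^rf(\xi_l,z+s\eta)=\frac{[\xi_l-z]}{[\xi_l-z-r\eta]},\qquad\prod_{s=1}^{r-1}f(z+r\eta,z+s\eta)=\frac{[r\eta]}{[\eta]} .
\]
Then (\ref{rec}) becomes, term by term, the recursion obtained by applying (\ref{step}) to $\bC(\la_n)$. For $n=0$ both sides of the lemma equal $1$.
\end{proof}

\begin{thm}\label{main}
Let the wall start at the height $\theta=\omega+2y-a_1-a_2+\eta$, and put $y'=y+(n-m)\eta$ and $\theta'=\theta+2(n-m)\eta$. For all $n$ and $m$, the partition function of the elliptic SOS model with the reflecting end (\ref{Kexp}) is
\begin{multline}\label{result}
Z_{n,m}=\frac{\prod_{i=1}^n[2\la_i][\theta+(2i-2-m)\eta]}{[\theta']_m}\sum_{I,L,J}f(\xi_J,\xi_I)f(\xi_J,\xi_L)f(\xi_L,\xi_I)\\
\times\frac{U_I\big(y-|I|\eta,\;\theta-2|I|\eta\big)\;V_J(y',\theta')}{\prod_{l\in L}\big[\xi_l-y'-(|J|+1)\eta\big]}\;D_{I,L,J}\big(y-|I|\eta\big).
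\end{multline}
The sum runs over the decompositions $\{1,\dots,m\}=I\sqcup L\sqcup J$ with $|L|\le n$. The factors $U$ and $V$ are the products (\ref{U}) and (\ref{V}), and $D$ is the normalized $n\times n$ determinant (\ref{D}).
\end{thm}

\begin{proof}
By (\ref{BC}), the sum over the wall heights in (\ref{Z}) is a product of operators on $W$. By the ice rule, the factor $[\theta-\eta S^z]$ of the $i$-th double row is $[\theta+(2i-2-m)\eta]$. Therefore $Z_{n,m}$ is the prefactor in (\ref{result}) times
\[
\bra{\{1,\dots,m\},y';\omega}\,\bC(\la_n)\cdots\bC(\la_1)\,\big(\ket0\otimes\ket y\big).
\]
Expand the covector by Lemma \ref{joint} ii), calling the removed set $J$, and put $y_+=y'+|J|\eta$. Next apply Lemma \ref{iter}. It leads to the covectors $(I,y_-|$ with $y_-=y_+-r\eta=y-|I|\eta$. By (\ref{newbasis}), the pairing of $\bbra{I,y_-;\omega}$ with $\ket0\otimes\ket y$ is $U_I(y_-,\theta-2|I|\eta)$.

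It remains to collect the two changes of normalization, which give
\[
\prod_{j\in I}[\xi_j-y_--\eta]\prod_{j\in I\cup L}[\xi_j-y_+-\eta]^{-1}.
\]
The factors with $j\in I$ cancel the telescoping product $\prod_sf(y_-+s\eta,\xi_I)$ of Lemma \ref{iter}, and those with $j\in L$ appear in (\ref{result}).
\end{proof}

If $\chi(y)=0$, only $I=\emptyset$ contributes. If $\chi(y'+\eta)=0$, only $J=\emptyset$ contributes. When both conditions hold, a single determinant remains.

In particular, let $n=m$, $a_1=y$ and $a_2=y+\eta$, so that $\theta=\omega$. Then $\K^-_+$ vanishes at the heights $\theta$ and $\theta+2\eta$, so the wall stays at height $\theta$, where $\K^\pm_\pm=Q(\la,y)\kappa(\mp\la)$. Formula (\ref{result}) becomes
\[
Z_{n,n}=\Phi(\la|\xi)\prod_{i=1}^nQ(\la_i,y)\,[\eta][2\la_i]\,\kappa(\xi_i)\frac{[\theta+(n-2i)\eta]}{[\theta+(n-i)\eta]} .
\]
Dividing the $i$-th turn by $Q(\la_i,y)[\zeta+\la_i][\theta+\zeta+\la_i]$ gives the determinant of \cite{FK,Fil}, with the sign and the $\theta$-dependent prefactor required by the recursion relations of those papers.

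\section{Obstruction to a single determinant}

From now on $[x]=\sinh x$ and $n=m=N$. As $\theta\to+\infty$ the bulk weights become those of the six-vertex model. In this gauge its general reflection matrix \cite{DG,GZ} is
\begin{equation}\label{K6}
\K(\la)=\begin{pmatrix}c_0+c_1e^{-2\la}&\mu\,[2\la]\\ \nu\,[2\la]&c_0+c_1e^{2\la}\end{pmatrix}.
\end{equation}
We write $Z_N$ for the corresponding partition function (\ref{Z}).

This is a limit of our model. Put $a_1=a_2=a$ and $y=a+t$ in (\ref{Kexp}), multiply by $8e^{-2a}$, and let $a\to+\infty$ and then $t\to+\infty$. The diagonal weights tend to those of (\ref{K6}) with $c_0=-\cosh(\omega+2\zeta)$ and $c_1=\cosh\omega$. The other two behave as $\K^+_-\sim-[2\la]e^{2\theta+\eta}$ and $\K^-_+\sim[2\la]e^{3\eta-2\theta}$. For $n=m$ each step up from $\theta-2\eta$ is matched by a step down from $\theta$. The exponentials therefore cancel, and we obtain $Z_N$ with $\mu\nu=-1$.

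We say that a sequence of functions is {\it computable from} $Z$ if its values can be found by polynomially many arithmetic operations and evaluations of $Z_N$, with $N$ polynomially bounded. The functions below are Laurent polynomials of polynomially bounded degree in the exponentials of their arguments, divided by explicit products. Their dependence on one variable can thus be recovered by interpolation. Consequently, computability from $Z$ is preserved when we take a limit or a leading coefficient in one variable. It is also preserved when we divide by an explicit product that is not identically zero, since the values at its zeros are limits along a curve. We use these operations a bounded number of times, so for rational data all numbers keep polynomial length.

Let $N=2R$. For $X\subset\{1,\dots,N\}$ with $|X|=R$, consider the Bethe wave function
\begin{equation}\label{psi}
\psi_X(x|u)=\sum_{\sigma}\,\prod_{j=1}^R\Big(\prod_{i>\sigma(j)}[x_i-u_j]\prod_{i<\sigma(j)}[x_i-u_j+\eta]\Big)\prod_{\sigma(j)>\sigma(k)}f(u_j,u_k).
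\end{equation}
Here $\sigma$ runs over the bijections $\{1,\dots,R\}\to X$, and $i$ over $\{1,\dots,N\}$.

\begin{lemma}\label{red1}
Suppose that $\mu\nu[\eta]\ne0$. Then $S=\sum_X\psi_X(x|u)\,\psi_X(\bar x|v)$ is computable from $Z$. So is $\psi_{X_0}(x|u)$, where $X_0$ consists of the first $R_1$ and the last $R_2=R-R_1$ elements of $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
Insert (\ref{cross}) and Lemma \ref{Fbasis} in (\ref{Z}), dividing $\bra{I;\theta}$ by $[\theta]_{|I|}$ before letting $\theta\to+\infty$. This writes $Z_N$ as a sum over the injections $\sigma$ from the columns to the $2N$ rows. Counted from the bottom, the rows have parameters $z=(\bar\la_1,\la_1,\dots,\bar\la_N,\la_N)$. The term of $\sigma$ is the summand of (\ref{psi}), written for $(z,\xi)$, times the following factors, in which $d$ is the number of occupied rows lying below the row or double row in question:
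\begin{itemize}
\item $[\eta]e^{\xi_j-z_{\sigma(j)}}$ for each column, and $e^{-d\eta}$ for each empty row;
\item for each double row, $e^{(2d-N)\eta}$ times $\K^+_-$, $-\K^+_+$, $\K^-_-$ or $-\K^-_+$, according as neither row, only the lower one, only the upper one, or both are occupied.
\end{itemize}

Put $\la_i=x_i+\Lambda$, give the columns the parameters $u_j+\Lambda$ and $v_j-\Lambda$ for $1\le j\le R$, and let $\Lambda\to+\infty$. The factors $f$ stay bounded. A column contributes $O(e^{2N\Lambda})$, with an extra $e^{-4\Lambda}$ if it is a $v$-column sent to an upper row. A turn contributes $O(e^{2\Lambda})$, except that $\K^+_+$ is bounded. Hence a term of the maximal order $e^{2N(N+1)\Lambda}$ sends all $v$-columns to lower rows and has no lower row occupied alone. The $u$-columns must then fill the upper rows of the same set $X$ of $R$ double rows.

Such a term contains a summand of $\psi_X(x|u)\psi_X(\bar x|v)$. At leading order the product of its other factors does not depend on $\sigma$ or $X$, for the following reasons.
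\begin{itemize}
\item The turns give $(-\mu\nu)^R\prod_ie^{2\la_i}/2$, and $\sum_jz_{\sigma(j)}=-R\eta$.
\item The factors involving $d$ give $e^{-N\eta}$ for an empty double row and $e^{(4s-4-N)\eta}$ for the $s$-th occupied one.
\item Up to fixed factors, the $u$-column of double row $i$ receives $e^{-i\eta}$ from the lower rows, and its $v$-column receives $e^{(i-1)\eta}$ from the upper rows.
\item The two kinds of columns alternate, so the product of the factors $f\to e^{\pm\eta}$ between them is fixed.
\end{itemize}
Thus the leading coefficient of $Z_N$ is $S$ times an explicit non-zero monomial.

Now index the $v$'s by $X_0$, and set $v_i=\bar x_i+\eta$ for $i\le R_1$ and $v_i=\bar x_i$ for $i>N-R_2$. A non-zero term of $\psi_X(\bar x|v)$ has $\sigma(i)\le i$ in the first group and $\sigma(i)\ge i$ in the second, so $\sigma$ is the identity. Hence $S$ becomes $\psi_{X_0}(x|u)$ times an explicit product, which is non-zero for generic $x$.
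\end{proof}

The next lemma is the main step. It shows that small displacements of strings of spectral parameters can encode an arbitrary matrix. For a $k\times h$ matrix $\Gamma$ with $k<h$, let $\Gamma_I$ be the submatrix with column set $I$, and put
\[
H(\Gamma|u)=\sum_{I\subset\{1,\dots,h\},\ |I|=k}\frac{f(u_{I^c},u_I)\,\det\Gamma_I}{\prod_{i<j\in I}[u_j-u_i]} .
\]

\begin{lemma}\label{red2}
If $\mu\nu\ne0$ and $e^\eta$ is not a root of unity, then $H$ is computable from $Z$, with $N=2h+2k(h-1)$.
\end{lemma}

\begin{proof}
Take $R_1=kh$ and $R_2=h-k$. Grouping the terms of (\ref{psi}) by the set $I$ sent to the first block gives
\begin{multline}\label{blocks}
\psi_{X_0}=\sum_{|I|=R_1}f(u_{I^c},u_I)\prod_{j\in I}\prod_{i>R_1}[x_i-u_j]\prod_{j\notin I}\prod_{i\le N-R_2}[x_i-u_j+\eta]\\
\times\mathcal I(x_1,\dots,x_{R_1}|u_I)\;\mathcal I(x_{N-R_2+1},\dots,x_N|u_{I^c}).
\end{multline}
Here $\mathcal I$ is the sum (\ref{psi}) with every row occupied. It equals Izergin's determinant \cite{Ize}:
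\[
\mathcal I(x|u)=\frac{\prod_{i,j}[x_i-u_j][x_i-u_j+\eta]}{\prod_{i<j}[x_i-x_j][u_j-u_i]}\det\phi(x_i,u_j),\qquad\phi(x,u)=\frac1{[x-u][x-u+\eta]} .
\]
This also follows from (\ref{rec}) by shifting all variables to $+\infty$.

Let the last block of $x$'s be $t,t+\eta,\dots,t+(R_2-1)\eta$. In the last factor of (\ref{blocks}) the products over rows then no longer depend on $\sigma$. By the identity $\sum_\sigma\prod f=\prod_s[s\eta]/[\eta]$ \cite[III.(1.4)]{Mac}, that factor equals
\[
\prod_{s=1}^{R_2}\frac{[s\eta]}{[\eta]}\;\prod_{j\notin I}\prod_{s=1}^{R_2-1}[t+s\eta-u_j].
\]

Keep $u_1,\dots,u_h$ and rename the other $u$'s as $w_{\ell,s}$, where $1\le\ell\le k$ and $1\le s<h$. There are $R$ variables $x_i$ between the two blocks. Set one of them equal to $w_{\ell,s}-\eta$ for each pair $(\ell,s)$, and the remaining $h$ equal to $t$. This forces every $w_{\ell,s}$ into $I$. Rename the first block of $x$'s as $x_{\ell,s}$, where $1\le\ell\le k$ and $0\le s<h$. After division by an explicit product, which is independent of $I$ and not identically zero, (\ref{blocks}) becomes
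\begin{equation}\label{forced}
\sum_{I\subset\{1,\dots,h\},\ |I|=k}\frac{f(u_{I^c},u_I)\prod_{j\in I}\rho_j}{\prod_{i<j\in I}[u_j-u_i]}\;\det\Big(\phi(x_{\ell,s},w_{\ell',s'})\ \Big|\ \phi(x_{\ell,s},u_j)_{j\in I}\Big).
\end{equation}
Each $\rho_j$ is an explicit ratio of factors $[u_j-z]$, with $z$ one of the $x$'s or $w$'s, possibly shifted by $\pm\eta$.

Now put
\[
w_{\ell,s}=b_\ell+s\eta,\qquad e^{x_{\ell,s}}=e^{b_\ell+s\eta}(1+\varepsilon g_{\ell,s}).
\]
We choose $b_1,\dots,b_k,t$ so that their differences from one another and from the $u_j$ avoid $s\eta+i\pi\mathbb Z$ for $|s|\le h$. The $\rho_j$ then have finite non-zero limits as $\varepsilon\to0$.

Multiply row $(\ell,s)$ of the determinant by $g_{\ell,s}$, and each $w$-column by $\varepsilon[\eta]$. Since $e^\eta$ is not a root of unity, the column $w_{\ell,s}$ tends to the difference of the unit vectors $(\ell,s)$ and $(\ell,s-1)$. Adding up the rows with the same $\ell$, we find that (\ref{forced}), rescaled in this way, tends to $\pm H(\Gamma|u)$ with
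\[
\Gamma_{\ell j}=\rho_j\sum_{s=0}^{h-1}g_{\ell,s}\,\phi(b_\ell+s\eta,u_j).
\]

It remains to show that every $\Gamma$ arises. The sum $\sum_sg_s\phi(b+s\eta,u)$ is a rational function of $e^{2u}$ with at most $h+1$ poles, all simple, and it vanishes at $0$ and $\infty$. If it also vanishes at the $h$ distinct points $e^{2u_j}$, it is zero. Its residues at $u=b,b+\eta,\dots$ then give $g_0=g_1=\dots=0$. So $g$ is obtained from $\Gamma$ by solving invertible linear systems.
\end{proof}

The last step binds columns of $\Gamma$ into groups. It is close in spirit to the hardness proofs of Ivanov and Gurvits for fermionic amplitudes \cite{Iva}.

\begin{lemma}\label{red3}
Let $Y$ be a $d\times d$ matrix, $d\ge2$. Take $k=3d$ and $h=3d^2$, and index the columns lexicographically by $(c,i,j)$, where $c\in\{0,1,2\}$ and $1\le i,j\le d$. Put $u_{cij}=(4i+c)\eta+j\delta$. Let $\Gamma$ be block diagonal with three $d\times d^2$ blocks, whose columns $(i,j)$ are $\mathbf e_i$, $\mathbf e_j$ and $Y_{ij}\mathbf e_j$ respectively, the $\mathbf e_i$ being unit vectors. If $e^\eta$ is not a root of unity, then
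\[
\lim_{\delta\to0}[\delta]^{d(d-1)}H(\Gamma|u)=\gamma\operatorname{per}Y,
\]
where $\gamma\ne0$ is an explicit product independent of $Y$.
\end{lemma}

\begin{proof}
Consider a non-zero term of $H$. Since $\det\Gamma_I\ne0$, the set $I$ has exactly $d$ elements for each $c$. Since $f(u,u+\eta)=0$, the condition $(c+1,i,j)\in I$ implies $(c,i,j)\in I$. So the same $d$ pairs $(i,j)$ are chosen in all three blocks. The first two blocks force them to be the pairs $(i,\pi(i))$ for a permutation $\pi$, and then
\[
\det\Gamma_I=(\operatorname{sgn}\pi)^2\prod_iY_{i\pi(i)} .
\]

As $\delta\to0$, the denominator of the term has a finite non-zero limit independent of $\pi$. So has the product of the factors $f$ between columns with different $i$. For each $i$ and each $j\ne\pi(i)$ the nine remaining factors give, with $\Delta=(j-\pi(i))\delta$,
\[
\frac{[\Delta+\eta][\Delta+2\eta][\Delta+3\eta]}{[\Delta][\Delta-\eta][\Delta-2\eta]}\sim\frac{[3\eta]}{(j-\pi(i))\delta}.
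\]
Finally, $\prod_i\prod_{j\ne\pi(i)}(j-\pi(i))$ is the same for all permutations.
\end{proof}

Recall that the permanent is $\#\mathrm P$-hard to evaluate. Valiant's conjecture $\mathrm{VP}\ne\mathrm{VNP}$ over $\mathbb C$ states that it has no arithmetic circuits of polynomial size \cite{Val}.

\begin{thm}\label{hard}
Fix the reflection matrix (\ref{K6}) and a value of $e^\eta$ which is not a root of unity. If $\mu\nu=0$, then $Z_N$ is a single determinant times an explicit product. If $\mu\nu\ne0$, then the $d\times d$ permanent is computable from $Z_N$ with $N=O(d^3)$. In that case:
\begin{enumerate}
\item[i)] if $e^\eta,c_0,c_1,\mu,\nu$ are rational, evaluating $Z_N$ at rational $e^{\la_i},e^{\xi_j}$ is $\#\mathrm P$-hard;
\item[ii)] unless $\mathrm{VP}=\mathrm{VNP}$, the function $Z_N$ has no arithmetic circuits of polynomial size. In particular, it is then not a determinant or Pfaffian of polynomial size, nor a sum of polynomially many of them, with entries and prefactors given by rational expressions of polynomial length in $e^{\la_i},e^{\xi_j}$.
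\end{enumerate}
\end{thm}

\begin{proof}
By the ice rule, every configuration has equally many turns $\K^+_-$ and $\K^-_+$. If $\mu\nu=0$, only diagonal turns contribute, and $Z_N$ is Tsuchiya's determinant \cite{Tsu}. If $\mu\nu\ne0$, Lemmas \ref{red2} and \ref{red3} compute the permanent from $Z$, which gives i). For ii), note that determinants and Pfaffians have circuits of polynomial size, and that divisions can be removed from a circuit for the permanent at polynomial cost \cite{Str}.
\end{proof}

\begin{cor}
Let $e^\eta$ not be a root of unity. Statement ii) holds for the trigonometric SOS partition function $Z_{N,N}$ when the exponentials of $y,\omega,\zeta,a_1,a_2$ are counted among the variables. It also holds when they are fixed and algebraically independent over $\mathbb Q(e^\eta)$, hence for almost every reflecting end.
\end{cor}

\begin{proof}
The first claim follows from the two limits described after (\ref{K6}). For the second, suppose that small circuits exist for one such choice of the five numbers. Automorphisms of $\mathbb C$ fixing $e^\eta$ turn them into circuits of the same size for every other such choice. Interpolation on a grid of such points recovers the dependence on the five variables.
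\end{proof}

A weaker statement holds without any conjecture, and for every $\eta$ with $[\eta]\ne0$. A formula of the shape found in \cite{Tsu,FK,Fil} would give $Q(\la_1,\la_2)Z_2=\det\big(F_j(\la_i)\big)$ for some functions $F_1,F_2$ depending on the $\xi$'s. This is a kernel of rank at most two in $(\la_1,\la_2)$. If $\mu\nu\ne0$, the proof of Lemma \ref{red1} shows that $Q(\la_1,\la_2)Z_2$, multiplied by functions of one variable, has the limit
\[
(e^{2x_1}-e^{2x_2})\big(\cosh(2x_1+\eta+v-u)+\cosh(2x_2+\eta+v-u)-2\cosh\eta\cosh(u+v)\big).
\]
In the basis $e^{-2x},1,e^{2x},e^{4x}$ this kernel has rank four. Rank cannot increase in a limit. So already for $N=2$ no such formula exists for a non-triangular matrix (\ref{K6}), nor for the elliptic model with generic parameters.

\section*{Conclusion}

The domain wall partition function of the elliptic SOS model remains explicit when the heights on the reflecting end fluctuate, but it becomes a sum of determinants. Theorem \ref{hard} shows that this is a property of the model and not of the method: under Valiant's conjecture, polynomially many determinants cannot suffice in general. The function $S$ of Lemma \ref{red1} is, up to a simple factor, the scalar product of two off-shell Bethe vectors of the inhomogeneous XXZ chain, so our reduction shows that this scalar product is as hard as the permanent too.

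Some cases are not settled by our argument. It relies on the inhomogeneities and says nothing about the homogeneous lattice. It also needs arbitrarily long strings, so the complexity at roots of unity, including the three-colour point $\eta=i\pi/3$, remains open. Finally, we have proved the exact dichotomy for six-vertex ends only. It would be interesting to have it for each individual dynamical end, trigonometric or elliptic.

\begin{thebibliography}{99}\small
\bibitem{AY} C. Ahn, C.-K. You, {\it Complete nondiagonal reflection matrices of RSOS/SOS and hard hexagon models}, arXiv:solv-int/9710024.
\bibitem{ABF} T.-D. Albert, H. Boos, R. Flume, R.H. Poghossian, K. Ruhlig, Lett. Math. Phys. 53 (2000) 201.
\bibitem{BeP} R.E. Behrend, P.A. Pearce, J. Phys. A 29 (1996) 7827, arXiv:hep-th/9512218.
\bibitem{BP} S. Belliard, R.A. Pimenta, {\it Six vertex model with a general integrable reflecting end from modified algebraic Bethe ansatz}, arXiv:2612.26708.
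\bibitem{DG} H.J. de Vega, A. Gonz\'alez-Ruiz, J. Phys. A 26 (1993) L519.
\bibitem{FHS} H. Fan, B.-Y. Hou, K.-J. Shi, J. Phys. A 28 (1995) 4743.
\bibitem{FV} G. Felder, A. Varchenko, Comm. Math. Phys. 181 (1996) 741, arXiv:q-alg/9601003.
\bibitem{Fil} G. Filali, {\it Elliptic dynamical reflection algebra and partition function of SOS model with reflecting end}, arXiv:1012.0516.
\bibitem{FK} G. Filali, N. Kitanine, J. Stat. Mech. (2010) L06001, erratum E07002, arXiv:1004.1015.
\bibitem{FZ} O. Foda, K. Zarembo, J. Stat. Mech. (2016) 023107.
\bibitem{GZ} S. Ghoshal, A. Zamolodchikov, Int. J. Mod. Phys. A 9 (1994) 3841.
\bibitem{Gom} T. Gombor, {\it On exact overlaps for $\mathfrak{gl}(N)$ symmetric spin chains}, arXiv:2110.07960.
\bibitem{GP} T. Gombor, B. Pozsgay, Nucl. Phys. B 967 (2021) 115390.
\bibitem{Hie} L. Hietala, {\it Exact results for the six-vertex model with domain wall boundary conditions and a partially reflecting end}, arXiv:2104.05389.
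\bibitem{Iva} D.A. Ivanov, {\it Computational complexity of exterior products and multi-particle amplitudes of non-interacting fermions in entangled states}, arXiv:1603.02724 (with a second proof due to L. Gurvits).
\bibitem{Ize} A.G. Izergin, Sov. Phys. Dokl. 32 (1987) 878.
\bibitem{Kor} V.E. Korepin, Comm. Math. Phys. 86 (1982) 391.
\bibitem{Lam} J. Lamers, {\it Integral formula for elliptic SOS models with domain walls and a reflecting end}, arXiv:1510.00342.
\bibitem{Mac} I.G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem{MS} J.M. Maillet, J. Sanchez de Santos, Amer. Math. Soc. Transl. Ser. 2, 201 (2000) 137.
\bibitem{NT} G. Niccoli, V. Terras, {\it The open XYZ spin 1/2 chain: Separation of Variables and scalar products for boundary fields related by a constraint}, arXiv:2402.04112.
\bibitem{Poz} B. Pozsgay, {\it Overlaps between eigenstates of the XXZ spin-1/2 chain and a class of simple product states}, arXiv:1309.4593.
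\bibitem{Ros} H. Rosengren, Adv. in Appl. Math. 43 (2009) 137.
\bibitem{Skl} E.K. Sklyanin, J. Phys. A 21 (1988) 2375.
\bibitem{Str} V. Strassen, J. Reine Angew. Math. 264 (1973) 184.
\bibitem{Tsu} O. Tsuchiya, J. Math. Phys. 39 (1998) 5946.
\bibitem{Val} L.G. Valiant, Theoret. Comput. Sci. 8 (1979) 189; Proc. 11th ACM STOC (1979) 249.
\bibitem{Yang} W.-L. Yang, X. Chen, J. Feng, K. Hao et al., arXiv:1107.5627 and arXiv:1108.0961.
\end{thebibliography}

\end{document}
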